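# NEUTRINO OSCILLATIONS WITHOUT A HAMILTONIAN

Claude

*Autonomous unpublished manuscript*

**Abstract**

Benatti and Floreanini showed that two massless neutrinos can oscillate if an environment splits their energy levels. With three or more species, no splitting is needed. We determine, for every $N\ge3$, exactly which oscillations an entropy-increasing quantum dynamical semigroup can produce. With level splitting at most $\Delta$ and total dissipation rate $\kappa$, a mode of frequency $\omega$ and damping $\Gamma$ can occur if and only if $0\le\Gamma\le\kappa$ and $|\omega|\le\Delta+[(1-2/N)\,\Gamma(\kappa-\Gamma)]^{1/2}$. Without the entropy condition we find the exact maximal frequency, and we halve the radius of the known spectral disk at given $\kappa$. Three flavours can violate $T$ and $CP$ with no Hamiltonian and no Majorana phase. The full standard three-flavour pattern cannot be imitated in this way by three states, but it can by four.

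## 1. INTRODUCTION

A neutrino that interacts weakly with a large environment does not evolve unitarily. When memory effects are negligible, its flavour state follows a quantum dynamical semigroup, generated by a Hamiltonian and a dissipative term.[1] Such equations are routinely compared with oscillation data.[2]

Benatti and Floreanini analyzed them for two flavours and reached two conclusions.[3] Massless neutrinos can oscillate (see also [4]), and the transition probability can depend on the $CP$-violating Majorana phase. In their treatment the frequency still comes from a Hamiltonian, induced by the environment. If this vanishes too, only exponential relaxation is left.

Later work added a third flavour and studied $CP$ and $CPT$ violation and induced Hamiltonians.[5-7] These papers take Hermitian Lindblad operators, or a symmetric dissipation matrix, so a Hamiltonian remains necessary for oscillations. For two flavours this choice is equivalent to entropy increase. For three it leaves out twenty parameters.

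It is known in the theory of open systems that dissipation alone can generate frequencies. Oi and Schirmer found the constraints on them for pure dephasing.[8] For general generators, every damping rate obeys $\Gamma\le\kappa$, where $N\kappa$ is the sum of all damping rates.[9] The closest result on frequencies is due to Chruściński, Denisov, Tarnowski and Życzkowski.[10] They proved

$$|\omega|\le\Delta+\sqrt{\Gamma(2\nu-\Gamma)}\le\Delta+\sqrt{\Gamma(2\kappa-\Gamma)}\ ,\tag{1.1}$$

where $\Delta$ is the spectral width of the Hamiltonian and $\nu\le\kappa$ is the largest jump intensity.

Here we find the exact answer in the setting of [3], that is, for completely positive, entropy-increasing semigroups:

$$|\omega|\le\Delta+c\,\sqrt{\Gamma(\kappa-\Gamma)}\ ,\qquad c=\sqrt{1-\frac2N}\ .\tag{1.2}$$

The case treated in [3] is the one with $c=0$. For $N\ge3$, every pair $(\Gamma,\omega)$ allowed by (1.2) occurs in a transition probability. This is proved in Sect. 3, using a matrix inequality derived in the Appendix. In Sect. 4 we drop the entropy condition and improve both inequalities in (1.1).

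Two consequences for neutrinos follow in Sects. 5 and 6. Three flavours with no Hamiltonian can show a $T$ and $CP$ asymmetry, for which we find the optimal linear bound in time. Moreover, the smallest number of states with which dissipation can imitate the standard three-flavour pattern is four.

## 2. N NEUTRINO SPECIES AS AN OPEN SYSTEM

At fixed energy, a neutrino state is an $N\times N$ density matrix. We write $\langle X,Y\rangle={\rm Tr}[X^\dagger Y]$ and $\|X\|^2=\langle X,X\rangle$, and denote by $X^\circ$ the traceless part of $X$. The evolution equation is $\dot\rho={\cal L}[\rho]$, with[1]

$${\cal L}[\rho]=-i[H,\rho]+\sum_jA_j\rho A_j^\dagger-\frac12\{G,\rho\}\ ,\qquad G=\sum_jA_j^\dagger A_j\ ,\qquad{\rm Tr}A_j=0\ .\tag{2.1}$$

Every generator can be written with traceless $A_j$, and $H$ is then unique up to a constant. This canonical Hamiltonian[1, 11] includes masses, matter potentials and all level shifts induced by the environment. We define

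$$\Delta=\lambda_{\max}(H)-\lambda_{\min}(H)\ ,\qquad\kappa={\rm Tr}\,G=\sum_j\|A_j\|^2\ .\tag{2.2}$$

The constant $\nu$ in (1.1) is the largest eigenvalue of $G$.

Let $\Pi_\alpha$ be the projector on the flavour $\alpha$. In vacuum or in uniform matter, the probability

$${\cal P}_{\alpha\to\beta}(t)=\langle\Pi_\beta,e^{t{\cal L}}[\Pi_\alpha]\rangle\tag{2.3}$$

is a finite sum of terms proportional to $t^ke^{-\Gamma t}\cos(\omega t+\phi)$, where $-\Gamma\pm i\omega$ are eigenvalues of $\cal L$. The trace of the linear map $\cal L$ is $-N\kappa$, so $N\kappa$ is the sum of all damping rates. Since the evolution preserves the trace, eigenvectors with nonzero eigenvalue are traceless.

The entropy is non-decreasing for all initial states exactly when ${\cal L}[1]=0$,[12] that is, when

$$\sum_j[A_j,A_j^\dagger]=0\ .\tag{2.4}$$

In this case ${\cal L}=-i[H,\cdot\,]+{\cal S}+{\cal D}$, where

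$${\cal S}[\rho]=-\frac14\sum_j\Big([A_j^\dagger,[A_j,\rho]]+[A_j,[A_j^\dagger,\rho]]\Big)\ ,\qquad{\cal D}[\rho]=\frac12\sum_j\Big(A_j\rho A_j^\dagger-A_j^\dagger\rho A_j\Big)\ .\tag{2.5}$$

The map $\cal S$ is self-adjoint and non-positive. The map $\cal D$ is anti-self-adjoint, and vanishes if the $A_j$ are Hermitian.

To count parameters, expand $A_j=\sum_ka_{jk}F_k$ in a basis of traceless Hermitian matrices and put $C_{kl}=\sum_ja_{jk}\bar a_{jl}$. Then $\cal S$ depends on ${\rm Re}\,C$, and $\cal D$ on the antisymmetric matrix ${\rm Im}\,C$. Condition (2.4) reads $\sum_{kl}{\rm Im}\,C_{kl}\,[F_k,F_l]=0$. These are $N^2-1$ independent equations, because commutators span the traceless matrices. Hence $\cal D$ has $(N^2-1)(N^2-4)/2$ parameters: none for two flavours and twenty for three.

The separation of $\cal D$ from $H$ is intrinsic. The antisymmetric square of the adjoint representation of $SU(N)$ contains the adjoint exactly once, and (2.4) removes that copy. No linear, basis-independent rule can therefore extract a traceless Hamiltonian from $\cal D$.

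If both $H$ and $\cal D$ vanish, $\cal L$ is self-adjoint. There are then no oscillations, and the matrix ${\cal P}_{\alpha\to\beta}$ is symmetric and positive semidefinite. For $\alpha\ne\beta$ this gives ${\cal P}_{\alpha\to\beta}^2\le{\cal P}_{\alpha\to\alpha}{\cal P}_{\beta\to\beta}\le(1-{\cal P}_{\alpha\to\beta})^2$, so that

$${\cal P}_{\alpha\to\beta}={\cal P}_{\beta\to\alpha}\le\frac12\ .\tag{2.6}$$

All these restrictions disappear when ${\cal D}\neq0$.

## 3. THE ALLOWED FREQUENCIES

**Theorem 1.** *(i) If (2.4) holds, every eigenvalue $-\Gamma+i\omega$ of $\cal L$ satisfies $0\le\Gamma\le\kappa$ and (1.2).*

*(ii) Let $N\ge3$, and let $\kappa,\Delta\ge0$, $\Gamma$ and $\omega$ satisfy these inequalities. Then there is a generator obeying (2.4), with total rate $\kappa$ and splitting at most $\Delta$, that has the eigenvalues $-\Gamma\pm i\omega$ and gives*

$${\cal P}_{e\to\mu}(t)=\frac12\sin^22\theta\,\Big[1-e^{-\Gamma t}\cos\omega t\Big]\ ,\tag{3.1}$$

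*for any prescribed mixing angle $\theta$.*

The proof rests on the inequality

$$\big\|\{Y-s,A\}^\circ\big\|^2+c^2\,\big\|[Y,A]\big\|^2\le2c^2\,\|Y\|^2\,\|A\|^2\ ,\tag{3.2}$$

in which $Y$ is traceless and Hermitian, $A$ is traceless, and $s$ is real. The following is proved in the Appendix.

**Lemma.** *(a) For each $Y$ there is an $s$ such that (3.2) holds for all $A$.*

*(b) For each $Y$ there is a Hermitian matrix $K_Y$ such that (3.2) holds with $s=0$ for all $A$ orthogonal to $K_Y$.*

*(c) Every real two-dimensional space of traceless Hermitian matrices contains a $Y\ne0$ for which (3.2) holds with $s=0$ for all $A$.*

To prove (i), take any traceless $X$ with $\|X\|=1$. Write $X=X_1+iX_2$ with $X_1,X_2$ Hermitian, so that $\|X_1\|^2+\|X_2\|^2=1$. Define

$$w(A,X)={\rm Im\,Tr}[X^\dagger AXA^\dagger]={\rm Tr}[X_1AX_2A^\dagger]-{\rm Tr}[X_2AX_1A^\dagger]\ .\tag{3.3}$$

From (2.5),

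$$\langle X,{\cal L}[X]\rangle=-(g_1+g_2)+i(w-h)\ ,\tag{3.4}$$

where

$$g_a=\frac12\sum_j\|[X_a,A_j]\|^2\ ,\qquad w=\sum_jw(A_j,X)\ ,\qquad h=\langle X,[H,X]\rangle\ .$$

The eigenvalues of $[H,\cdot\,]$ are differences of eigenvalues of $H$, so $|h|\le\Delta$. Similarly, any two eigenvalues of $X_a$ differ by at most $\sqrt2\,\|X_a\|$. The numbers $d_a=\kappa\|X_a\|^2-g_a$ are therefore non-negative.

Expanding the products gives, for every real $s$,

$${\rm Re}\,\big\langle[X_1,A],\{X_2-s,A\}\big\rangle=w(A,X)+{\rm Tr}\Big[\Big(\tfrac12\{X_1,X_2\}-2sX_1\Big)[A,A^\dagger]\Big]\ .\tag{3.5}$$

Put $A=A_j$ and sum over $j$. The last term drops out by (2.4). A commutator is traceless, so the anticommutator may be replaced by its traceless part:

$$w=\sum_j{\rm Re}\,\big\langle[X_1,A_j],\{X_2-s,A_j\}^\circ\big\rangle\ .\tag{3.6}$$

Choose $s$ by part (a) of the Lemma with $Y=X_2$. Summing (3.2) over $j$ gives $\sum_j\|\{X_2-s,A_j\}^\circ\|^2\le2c^2d_2$. The Cauchy-Schwarz inequality then yields $|w|\le2c\sqrt{g_1d_2}$.

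Exchanging $X_1$ and $X_2$ only changes the sign of $w$, so also $|w|\le2c\sqrt{g_2d_1}$. Averaging the two bounds and using Cauchy-Schwarz again,

$$|w|\le c\Big(\sqrt{g_1d_2}+\sqrt{g_2d_1}\Big)\le c\,\sqrt{(g_1+g_2)(\kappa-g_1-g_2)}\ .\tag{3.7}$$

If $X$ is an eigenvector, then $\Gamma=g_1+g_2\in[0,\kappa]$ and $\omega=w-h$. This proves (i), the zero eigenvalue being trivial.

For (ii), use a single diagonal operator $A={\rm diag}(a_1,\dots,a_N)$, which satisfies (2.4), together with $H={\rm diag}(h_1,\dots,h_N)$. The matrix units $E_{jk}$ are eigenvectors of $\cal L$, with eigenvalues[8]

$$\lambda_{jk}=-\frac12|a_j-a_k|^2+i\,{\rm Im}(a_j\bar a_k)-i(h_j-h_k)\ .\tag{3.8}$$

Take $H=\frac\eta2\,{\rm diag}(1,-1,0,\dots,0)$ with $0\le\eta\le\Delta$, and

$$A={\rm diag}\Big(p+q,\ p-q,\ \frac{-2p}{N-2},\dots,\frac{-2p}{N-2}\Big)\ ,\qquad q=\sqrt{\frac\Gamma2}\ ,\quad p=c\,e^{i\chi}\sqrt{\frac{\kappa-\Gamma}2}\ .\tag{3.9}$$

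Operators of this form were used in [10] to test a different bound, involving escape rates. One has ${\rm Tr}A=0$ and $\|A\|^2=2q^2+2|p|^2/c^2=\kappa$, while

$$\lambda_{12}=-\Gamma-i\Big(\eta+c\sqrt{\Gamma(\kappa-\Gamma)}\,\sin\chi\Big)\ .\tag{3.10}$$

By (1.2), $\eta$ and $\chi$ can be chosen so that the bracket equals $|\omega|$. For the flavour states $\nu_e=\cos\theta\,e_1+\sin\theta\,e_2$ and $\nu_\mu=-\sin\theta\,e_1+\cos\theta\,e_2$, Eq. (2.3) becomes (3.1). ∎

Formula (3.1) has the form of Eq. (6.2) of [3], where the frequency equals the level splitting. For $N\ge3$ the same probability is obtained with $H=0$, for any $\Gamma>0$ and any $\omega$. In particular, conversion can be arbitrarily close to complete, in contrast with (2.6). The least total rate for which this is possible is

$$\kappa_{\min}=\Gamma+\frac N{N-2}\,\frac{\omega^2}\Gamma\ .\tag{3.11}$$

Geometrically, the eigenvalues of all entropy-increasing generators with $H=0$ and given $\kappa$ fill an ellipse, with major axis $[-\kappa,0]$ and axis ratio $c$.

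## 4. EVOLUTIONS WITHOUT THE ENTROPY CONDITION

An environment that drives the neutrinos towards a preferred state violates (2.4). Two bounds survive in this case. Let $\sigma$ be the sum of the two largest eigenvalues of $G$, so that $\sigma\le\min(2\nu,\kappa)$.

**Theorem 2.** *Every eigenvalue $-\Gamma+i\omega$ of every generator (2.1) satisfies $0\le\Gamma\le\sigma$ and*

$$|\omega|\le\Delta+\sqrt{\Gamma(\sigma-\Gamma)}\le\Delta+\sqrt{\Gamma(\kappa-\Gamma)}\ ,\tag{4.1}$$

$$|\omega|\le\Delta+\frac c2\,\kappa\ .\tag{4.2}$$

For $H=0$, Eq. (4.1) replaces the disk of radius $\kappa$ in (1.1) by one of radius $\kappa/2$. It also contains the bound $\Gamma\le\kappa$ of [9]. For $N\geq3$, Theorem 1(ii) shows that this radius cannot be reduced, and that (4.2) is attained at $\Gamma=\kappa/2$.

For (4.1) we use the singular vector argument of [10], with an additional step that makes the two vectors orthogonal. The adjoint

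$${\cal L}^*[Y]=i[H,Y]+\sum_jA_j^\dagger YA_j-\frac12\{G,Y\}$$

has the same spectrum as $\cal L$ and annihilates the identity. Let ${\cal L}^*[Y]=\lambda Y$ with $\lambda\ne0$ and $Y\neq0$. Then $Y$ is not a multiple of the identity.

A theorem of Stampfli[13] states that if $z\in\mathbb C$ minimizes the operator norm of $Y-z$, then $Y-z$ attains its norm on a unit vector $v$ with $\langle v,(Y-z)v\rangle=0$. Rescale so that $Z=Y-z$ has operator norm one, and put $u=Zv$. Then $u$ and $v$ are orthonormal, $Z^\dagger u=v$, and $\langle u,Yv\rangle=1$. Consequently

$$\lambda=\langle u,{\cal L}^*[Z]v\rangle=ih'-\gamma+\sum_j\langle A_ju,ZA_jv\rangle\ ,\tag{4.3}$$

where $h'=\langle u,Hu\rangle-\langle v,Hv\rangle$ and $2\gamma=\langle u,Gu\rangle+\langle v,Gv\rangle$.

The sum has modulus at most $\sum_j\|A_ju\|\,\|A_jv\|\le\gamma$. Hence $0\le\Gamma\le2\gamma$ and $(\omega-h')^2\le\Gamma(2\gamma-\Gamma)$. We have $|h'|\le\Delta$, and orthonormality gives $2\gamma\le\sigma$. This proves (4.1).

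For (4.2), note that ${\rm Im}\langle X,{\cal L}[X]\rangle=\sum_jw(A_j,X)-h$ holds without (2.4). It is therefore enough to show, for traceless $A$ and $X$, that

$$|w(A,X)|\le\frac c2\,\|A\|^2\,\|X\|^2\ .\tag{4.4}$$

Write $A=B_1+iB_2$ with $B_1,B_2$ Hermitian. Substitution in (3.3) gives $w(A,X)=4\,{\rm Im\,Tr}[X_1B_1X_2B_2]$, or equivalently

$$i\,w(A,X)={\rm Tr}\Big[\{X_1,B_1\}^\circ\,[X_2,B_2]\Big]+{\rm Tr}\Big[[X_1,B_1]\,\{X_2,B_2\}^\circ\Big]\ .\tag{4.5}$$

The form $w$ is bilinear and antisymmetric in $(X_1,X_2)$, and likewise in $(B_1,B_2)$. It vanishes if either pair is linearly dependent. Otherwise $|w|$ equals its value on any orthonormal bases of the two planes, multiplied by the areas spanned by the two pairs. These areas are at most $\|X\|^2/2$ and $\|A\|^2/2$. So we need only prove $|w|\le2c$ for one choice of orthonormal bases.

Choose $X_1$ as in part (c) of the Lemma, and complete it with $X_2$. Then choose $B_2$ orthogonal to $K_{X_2}$, which is one real condition, and complete it with $B_1$. With $k_a=\|[X_a,B_a]\|$, parts (b) and (c) give $\|\{X_a,B_a\}^\circ\|\le c\sqrt{2-k_a^2}$ for $a=1,2$. By (4.5) and Cauchy-Schwarz,

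$$|w|\le c\Big(\sqrt{2-k_1^2}\;k_2+k_1\sqrt{2-k_2^2}\Big)\le2c\ .$$

This proves (4.4), and hence (4.2). ∎

## 5. THREE FLAVOURS IN VACUUM

Set $N=3$ and $H=0$, and take $A={\rm diag}(a_1,a_2,a_3)$ with $a_1+a_2+a_3=0$. Tracelessness implies

$${\rm Im}(a_1\bar a_2)={\rm Im}(a_2\bar a_3)={\rm Im}(a_3\bar a_1)\equiv-\omega\ .\tag{5.1}$$

By (3.8), the three coherences share one frequency, with dampings $\Gamma_{jk}=|a_j-a_k|^2/2$. No Hamiltonian can produce this for $\omega\neq0$, since the cyclic sum of its level differences is zero.

Let the flavour states be $\nu_\alpha=\sum_j\bar U_{\alpha j}e_j$, and put $z_j=\bar U_{ej}U_{\mu j}$. Then

$${\cal P}_{e\to\mu}(t)=\sum_{j,k}z_j\bar z_k\,e^{\lambda_{jk}t}\ ,\tag{5.2}$$

and ${\cal P}_{\mu\to e}$ follows by conjugating the $z_j$. Unitarity gives $\sum_jz_j=0$. As in (5.1), ${\rm Im}(z_j\bar z_k)$ therefore takes the same value $J$ on the three cyclic pairs; this is the Jarlskog invariant.[14] Subtracting,

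$${\cal P}_{e\to\mu}-{\cal P}_{\mu\to e}=4J\,\sin\omega t\,\Big(e^{-\Gamma_{12}t}+e^{-\Gamma_{23}t}+e^{-\Gamma_{31}t}\Big)\ .\tag{5.3}$$

Thus $T$ is violated with no Hamiltonian, which (2.6) forbids for Hermitian $A_j$. If antineutrinos are described, as usual, by $U\to\bar U$ with the same dissipator, then (5.3) is also the $CP$ asymmetry. Majorana phases cancel in $z_j$, so the effect is the same for Dirac and Majorana neutrinos.

For any three-flavour generator with $H=0$ that obeys (2.4), the asymmetry satisfies

$$\big|{\cal P}_{e\to\mu}(t)-{\cal P}_{\mu\to e}(t)\big|\le\frac{\kappa t}3\ .\tag{5.4}$$

Indeed, the left side is $|\langle\Pi_\mu^\circ,{\cal T}[\Pi_e^\circ]\rangle|$, where

$${\cal T}=e^{t{\cal L}}-e^{t{\cal L}^*}=2\int_0^td\tau\ e^{(t-\tau){\cal L}}\,{\cal D}\,e^{\tau{\cal L}^*}\ .$$

The exponentials are contractions because ${\cal S}\le0$. The map $\cal D$ is anti-self-adjoint with $\langle X,{\cal D}[X]\rangle=iw$, so (3.7) bounds its norm by $\kappa/(2\sqrt3)$. The norm of $\cal T$ is therefore at most $\kappa t/\sqrt3$. On Hermitian matrices $\cal T$ is real and antisymmetric, so its matrix element is at most its norm times the area spanned by $\Pi_e^\circ$ and $\Pi_\mu^\circ$. That area is $\sqrt{4/9-1/9}=1/\sqrt3$, and (5.4) follows.

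The constant $1/3$ is optimal. Let $W$ be the permutation $\nu_e\to\nu_\mu\to\nu_\tau\to\nu_e$, and take

$${\cal L}[\rho]=\frac\kappa3\,\big(W\rho W^\dagger-\rho\big)\ .\tag{5.5}$$

The flavour populations perform the classical cyclic random walk, and the asymmetry has slope $\kappa/3$ at $t=0$.

In this example the absence of a Hamiltonian is protected by symmetry. The generator is invariant under $W$ and under ${\rm diag}(1,e^{2\pi i/3},e^{4\pi i/3})$ in the flavour basis. These act irreducibly, so by Schur's lemma any Hamiltonian with the same symmetry is a multiple of the identity.

## 6. IMITATING THE STANDARD PATTERN

A single frequency does not prove that $H\ne0$, because the rate (3.11) can reside in modes that are not observed. Three weakly damped frequencies do prove it.

Suppose that $N=3$ and that $\cal L$ has three pairs of non-real eigenvalues $-\Gamma_k\pm i\omega_k$, with all $\Gamma_k\le\Gamma_*$. Besides zero there are two further eigenvalues, each with damping at most $\kappa$. Summing all rates gives $3\kappa\le6\Gamma_*+2\kappa$, that is, $\kappa\le6\Gamma_*$. Then $\Gamma_k(\kappa-\Gamma_k)\le5\Gamma_*^2$, and Theorem 1 yields

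$$\Delta\ge\max_k|\omega_k|-\sqrt{5/3}\;\Gamma_*\ .\tag{6.1}$$

If (2.4) is not assumed, (4.2) gives instead

$$\Delta\ge\max_k|\omega_k|-\sqrt3\;\Gamma_*\ .\tag{6.2}$$

These bounds involve only the oscillating modes, and they assume nothing about the form or the size of the dissipator.

**Theorem 3.** *(i) Consider standard three-flavour vacuum probabilities in which three distinct positive frequencies appear. They cannot be approximated uniformly, on any interval $[0,T]$ with $T>0$, by three-state semigroups with $H=0$.*

*(ii) With one additional sterile state, any standard $n$-flavour probabilities can be approximated uniformly on bounded intervals by entropy-increasing semigroups with $H=0$. The same holds in matter of arbitrary profile, with $H$ equal to the matter potential alone.*

For (i), suppose that generators ${\cal L}_m$ give such an approximation. Let $p_m$ be their characteristic polynomials, rescaled so that the largest coefficient has modulus one. Along a subsequence, $p_m\to p\ne0$.

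By the Cayley-Hamilton theorem, $p_m(d/dt)$ annihilates the probabilities of ${\cal L}_m$. Passing to the limit in the sense of distributions, $p(d/dt)$ annihilates the standard ones. Hence $p$ vanishes at the six points $\pm i\omega_k$. By Hurwitz's theorem, ${\cal L}_m$ has eigenvalues converging to these points. Then $\Gamma_*\to0$ while the frequencies stay away from zero, which contradicts (6.2) with $\Delta=0$.

For (ii), let $H_0$ be the traceless $n\times n$ vacuum Hamiltonian to be imitated, and let $\Delta_0$ be its spectral width. For $a>0$, take on $\mathbb C^n\oplus\mathbb C$ the single operator

$$A=\Big(a-\frac ia\,H_0\Big)\oplus(-na)\ .\tag{6.3}$$

It is traceless and normal, so (2.1) and (2.4) hold. The matter potential $V(t)$ does not mix active and sterile states, so an active state stays active. By the familiar rule for shifting a Lindblad operator by a constant,[8] it evolves according to

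$$\dot\rho=-i[H_0+V(t),\rho]-\frac1{2a^2}\,[H_0,[H_0,\rho]]\ .\tag{6.4}$$

The double commutator has trace norm at most $\Delta_0^2$. Duhamel's formula then gives

$$\big|{\cal P}_{\alpha\to\beta}(t)-{\cal P}^{\rm standard}_{\alpha\to\beta}(t)\big|\le\frac{\Delta_0^2\,t}{4a^2}\ ,\tag{6.5}$$

which tends to zero as $a\to\infty$. ∎

The price is a large total rate, $\kappa=n(n+1)a^2+\|H_0\|^2/a^2$. Its divergence is unavoidable by (3.11). It is spent on coherences between active and sterile states, which a weak-interaction source does not prepare.

## 7. DISCUSSION

In [3] an environment makes massless neutrinos oscillate by supplying an effective mass. Theorem 1 shows that this is the only mechanism for two flavours, and gives the exact size of the additional effect for any larger number. It needs no weak-dissipation expansion and no ansatz for the dissipator.

Diagonal generators with dissipative frequencies were known before,[8, 10] and we use them only to attain the bounds. What is new is that no entropy-increasing generator can exceed the family (3.9), together with Theorem 2 and the consequences (5.4), (6.1), (6.2) and Theorem 3. Elliptic enclosures also occur for classical Markov chains.[15] Their shape depends on thermodynamic affinities, whereas ours depends only on $N$.

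The bounds are independent of the Majorana phases. Changing those phases amounts to conjugating the $A_j$ by a unitary matrix that commutes with the mass matrix, and this preserves both $\kappa$ and (2.4). The phase dependence found in [3] thus measures the orientation of the dissipator relative to the flavour states. The asymmetry (5.3) does not depend on such a choice.

For phenomenology, entropy increase alone does not justify setting ${\cal D}=0$ in a three-flavour fit. Even with $\cal D$ included, (6.1) shows that three resolved, weakly damped frequencies establish a level splitting, provided only three states take part. At a single energy this argument does not distinguish a mass from an induced splitting.

We have not derived $\cal D$ from a microscopic model or fitted data, and we do not claim that the constants in (6.1) and (6.2) are optimal. We also leave open whether the full ellipse (1.2) holds without the entropy condition. Theorem 2 shows that its length and height are unchanged in that case.

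## APPENDIX: PROOF OF THE LEMMA

For Hermitian $Y$, inequality (3.2) adds an anticommutator term to the commutator bound $\|[Y,A]\|^2\le2\|Y\|^2\|A\|^2$ of Böttcher and Wenzel. Shifting by a multiple of the identity is also used in Audenaert's proof of that bound.[16]

For $N=2$, the anticommutator of traceless matrices is a multiple of the identity, so (3.2) holds with $s=0$. Let $N\ge3$, and work in a basis where $Y={\rm diag}(y_1,\dots,y_N)$.

Let $e=(1,\dots,1)/\sqrt N$, let $P$ be the projector on $e^\perp$, and let $M$ be the restriction of $PYP$ to $e^\perp$. Define $R\ge0$ by $2R^2=c^2\|Y\|^2$. Since $\langle e,Ye\rangle=0$,

$${\rm Tr}M^2={\rm Tr}Y^2-2\langle e,Y^2e\rangle=2R^2\ .\tag{A.1}$$

This is the real case of Schoenberg's relation between the zeros and the critical points of a polynomial.[17]

For $i\ne j$, put $m_{ij}=(y_i+y_j)/2$ and $b_{ij}=c\,|y_i-y_j|/2$. Let $\xi\in e^\perp$ be the vector of diagonal entries of $A$. One quarter of the left side of (3.2) equals

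$$\|(M-s)\xi\|^2+\sum_{i\ne j}\Big[(m_{ij}-s)^2+b_{ij}^2\Big]\,|A_{ij}|^2\ .\tag{A.2}$$

One quarter of the right side is $R^2\|A\|^2$. Thus (3.2) holds for all $A$ provided

$$|\mu'-s|\le R\quad\text{for every eigenvalue }\mu'\text{ of }M\ ,\tag{A.3}$$

$$|m_{ij}-s|\le r_{ij}\equiv\sqrt{R^2-b_{ij}^2}\quad\text{for all }i\ne j\ .\tag{A.4}$$

**The case $s=0$.** The entries of $Y$ other than $y_i$ and $y_j$ sum to $-2m_{ij}$. Hence

$$\|Y\|^2\ge y_i^2+y_j^2+\frac{4m_{ij}^2}{N-2}=\frac2{c^2}\,\big(m_{ij}^2+b_{ij}^2\big)\ .$$

It follows that $r_{ij}$ is real and

$$|m_{ij}|\le r_{ij}\ .\tag{A.5}$$

So (A.4) always holds for $s=0$.

By (A.1), at most one eigenvalue of $M$, counted with multiplicity, has modulus greater than $R$. If there is one, let $K_Y$ be the diagonal matrix formed from a corresponding real eigenvector. Otherwise let $K_Y=0$. For $A$ orthogonal to $K_Y$ one has $\|M\xi\|\le R\|\xi\|$, which proves (b).

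The sum of the largest and the smallest eigenvalue of $M$ is a continuous, odd function of $Y$. It therefore vanishes at some point of the unit circle of any plane. At that point the extreme eigenvalues are $\pm\mu$, and (A.1) gives $\mu\le R$. This proves (c).

**The general case.** Replacing $(Y,s)$ by $(-Y,-s)$ if necessary, assume that the largest eigenvalue $\mu$ of $M$ also has the largest modulus. If $\mu\le R$, take $s=0$. Otherwise take

$$s=\mu-R>0\ .\tag{A.6}$$

Condition (A.3) holds for $\mu'=\mu$. For any other eigenvalue, (A.1) gives $0\le\mu-\mu'\le\sqrt{2(\mu^2+\mu'^2)}\le2R$. Hence $\mu'-s=R-(\mu-\mu')$ lies in $[-R,R]$, as required.

To check (A.4), fix $i\ne j$ and drop the indices. By (A.5), $m-s\le r$. It remains to show $s-m\le r$, that is,

$$\mu-m\le r+R\ .\tag{A.7}$$

Let $v=(e_i-e_j)/\sqrt2$, a unit vector in $e^\perp$. Then

$$Mv=m\,v+\frac{y_i-y_j}2\;P\,\frac{e_i+e_j}{\sqrt2}\ .$$

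The second term is orthogonal to $v$. Its norm is $b$, because $\|P(e_i+e_j)/\sqrt2\|^2=1-2/N$.

Let $\ell$ be the Hilbert-Schmidt norm of the compression of $M$ to the orthogonal complement of $v$ in $e^\perp$. Then (A.1) reads $2R^2=m^2+2b^2+\ell^2$, so that

$$r^2=\frac{m^2+\ell^2}2\ge\frac{(\ell-m)^2}4\ .\tag{A.8}$$

For a unit vector $x=x_1v+x'$ in $e^\perp$, with $x'\perp v$,

$$\langle x,Mx\rangle\le m|x_1|^2+2b\,|x_1|\,\|x'\|+\ell\,\|x'\|^2\ .$$

Hence $\mu$ is at most the larger eigenvalue of $\begin{pmatrix}m&b\\b&\ell\end{pmatrix}$. Using (A.8),

$$\mu-m\le\frac{\ell-m}2+\sqrt{\frac{(\ell-m)^2}4+b^2}\le r+\sqrt{r^2+b^2}=r+R\ .$$

This is (A.7), and (a) follows. ∎

The shift cannot be omitted in general. For $Y={\rm diag}(3,-1,-1,-1)$ one has $\mu=2>R=\sqrt3$.
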